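\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\w{\wedge}
\newcommand\cc{\check}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{A short proof of SYZ mirror symmetry for solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof, based on the moment map of the fibre translations, of the theorem of Bedulli and Vannini that the mirror of a semi-flat type IIA solvmanifold is a type IIB solvmanifold. We then derive their table of mirror pairs, together with its completeness and its cohomological entries, from one family of 3-dimensional algebras.
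\end{abstract}

\maketitle

\section{Introduction}

In the Strominger-Yau-Zaslow (SYZ) picture, the mirror of a manifold fibred in Lagrangian tori is obtained by dualizing the fibres. Lau, Tseng and Yau \cite{LTY} extended this to non-K\"ahler geometry. In real dimension 6 a Fourier-Mukai transform exchanges type IIA with type IIB structures, and refined Tseng-Yau cohomology with Bott-Chern cohomology.

Solvmanifolds supply compact examples without singular fibres, and their mirrors were found by Bedulli and Vannini \cite[Theorem 1]{BV}. The purpose of this note is to give a simpler proof of their result, which we state as follows. The terminology is fixed in section \ref{prelim}.

\begin{theorem}\label{main}
Suppose that the compact 6-dimensional solvmanifold $X$ carries a semi-flat left-invariant type IIA structure $(\omega,\Omega)$.
\begin{enumerate}
\item The mirror $\cc X$ is a compact solvmanifold, on which $(\cc\omega,\cc\Omega)$ is a semi-flat left-invariant type IIB structure.
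\item The Lie algebras of the supersymmetric mirror pairs arising in this way are exactly those of table \ref{pairs}, and their Bott-Chern and refined Tseng-Yau numbers are the ones shown there.
\end{enumerate}
\end{theorem}

The first seven rows of table \ref{pairs} form the table of \cite{BV}, which concerns non-abelian completely solvable groups. The last two rows account for all other groups.

The proof in \cite{BV} builds dual semi-direct products from a complete affine structure. It then treats five families of developing maps one by one, writing out ten group laws and coframes. For the list of cases it relies on the classification of 6-dimensional symplectic half-flat Lie algebras (see \cite{FMOU}), and the cohomology numbers are recorded without their computation.

We start instead from $X$. The fibre translations have a moment map $r$. Its equivariance makes $\cc X$ a solvmanifold, and its harmonicity makes $\cc X$ balanced. This proves (1) with no case distinction, and with no need for $r$ to be a diffeomorphism or for the group to split. For (2), harmonicity becomes the equation $\sum u_iu_i=0$ in a 3-dimensional algebra, and linear algebra reduces the completely solvable cases to
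\begin{equation}\label{family}
A(s,t,\varepsilon):\quad e_1e_2=se_3,\quad e_2e_1=te_3,\quad e_3e_1=\varepsilon e_1,\quad e_3e_2=-\varepsilon e_2 ,
\end{equation}
the other products being zero. One computation on this family gives the whole table. No classification theorem is quoted.

Several ingredients come from earlier work. Complex structures on semi-direct products appear in \cite{BD}, and their duality with symplectic ones in \cite{CLP}. The description of $\cc X$ that we reach is that of \cite{BV}. The harmonicity argument is the one used by Podest\`a and Raffero \cite{PR} for automorphisms of symplectic half-flat manifolds. Left-invariant Hermitian structures on tangent bundles of affine Lie groups, and the balanced condition for them, are studied by Boucetta \cite{Bou}. Cavenaghi, Grama, Katzarkov and Martins \cite{CGKM} take the construction of \cite{BV} as input and give Lie-theoretic criteria for mirror pairs in any dimension. Finally, the affine structures of section \ref{aff} belong to the classification of Fried and Goldman \cite{FG}. Our derivation of them borrows the trace criterion for completeness of Helmstetter and Segal \cite{He,Se}, and a change of origin in the spirit of Gichev's canonical decomposition \cite{Gi}. We prove what we need of both.

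\section{Preliminaries}\label{prelim}

\subsection{Torus bundles and their mirrors}
Let $(X,\omega)\to B$ be a Lagrangian torus bundle over an oriented 3-manifold. In action-angle coordinates $\omega=\sum d\theta_j\w dr_j$. The fields $\partial/\partial r_j$ span a lattice bundle $\Lambda$, and the dual torus bundle is $\cc X=TB/\Lambda$. It has fibre coordinates $\cc\theta_j$ and complex coordinates $z_j=\cc\theta_j+ir_j$. A form on $X$ or $\cc X$ is \emph{semi-flat} if its coefficients depend only on $r$.

An ${\rm SU}(3)$-structure is a pair which at each point reads $\omega=\sum f^j\w e^j$, $\Omega=\bigwedge(f^j+ie^j)$ in some coframe, declared orthonormal. It is of \emph{type IIA} if $\omega$ and ${\rm Re}\,\Omega$ are closed, and of \emph{type IIB} if $\omega^2$ and $\Omega$ are closed.

A semi-flat ${\rm SU}(3)$-structure on $X$ induces a metric $g$ on $B$, with inverse matrix $g^{jk}=\langle dr_j,dr_k\rangle$. Its \emph{mirror} is the semi-flat ${\rm SU}(3)$-structure
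\begin{equation}\label{mirror}
\cc\omega=\sum g_{jk}\,d\cc\theta_j\w dr_k,\qquad \cc\Omega=\sqrt{\det g}\;dz_1\w dz_2\w dz_3 .
\end{equation}

\begin{definition}\label{inv}
A compact \emph{solvmanifold} is a quotient $\Gamma\backslash H$ of a simply connected solvable Lie group by a lattice. A semi-flat structure on it is \emph{left-invariant} if its forms are left-invariant and its fibres are the images of the cosets of a connected abelian normal subgroup $V\subset H$.
\end{definition}

The condition on the fibres is implicit in \cite{BV}, where $H$ is moreover a semi-direct product $G\ltimes V$. Section \ref{hyp}, which is not needed for the proof, shows that it is automatic for completely solvable $H$ and that (1) is false in general without it.

\subsection{Supersymmetric pairs and their cohomology}\label{FT}
The Fourier-Mukai transform acts on semi-flat forms by
$$\mathrm{FT}\big(f(r)\,dz_I\w d\bar z_J\big)=\pm f(r)\,d\theta_{I^c}\w dr_J .$$
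It is a contraction with the fibre volume form, so it commutes with volume preserving affine maps of the base. It turns $\bar\partial$ and $\partial$ into non-zero constant multiples of $d$ and of its symplectic adjoint $d^\Lambda$ \cite[Theorem 4.5]{LTY}.

In \cite{LTY,BV} the two partners are tied by $\Omega=\mathrm{FT}(e^{2\cc\omega})$, where $\cc\omega=\sum\mu_{jk}\,d\cc\theta_j\w dr_k$ for a metric $\mu$ on $B$. Allowing a real normalizing constant $c$, this relation reads (see the proof of \cite[Theorem 5.1]{LTY})
\begin{equation}\label{Omega}
\Omega=c\,\bigwedge_j\Big(d\theta_j+i\sum_k\mu_{jk}\,dr_k\Big).
\end{equation}
The metric of $X$ is then $\sum(\mu^{jk}d\theta_jd\theta_k+\mu_{jk}dr_jdr_k)$. Hence $\mu=g$, and \eqref{mirror} is the partner considered in those papers. As there, a \emph{supersymmetric mirror pair} consists of a type IIA and a type IIB structure related by \eqref{Omega}. Part (1) of Theorem \ref{main} will not require \eqref{Omega}.

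The numbers $h^{p,q}_{BC}$ and $h^{p,q}_{TY}$ of the Lie algebras are computed on left-invariant forms. The first is the dimension of $\ker d/\,{\rm im}\,\partial\bar\partial$ in bidegree $(p,q)$ on $\cc X$. The second is the dimension of $\ker(d+d^\Lambda)/\,{\rm im}\,dd^\Lambda$ on $X$, in degree $p$ in the $d\theta_j$ and $q$ in the $dr_j$.

\section{Moment maps and semi-direct products}\label{constr}

\begin{lemma}\label{harm}
Let $(\omega,\Omega)$ be a semi-flat ${\rm SU}(3)$-structure on $X\to B$ with $\det g$ constant. If it is of type IIA, then
\begin{equation}\label{div}
\sum_k\frac{\partial g^{jk}}{\partial r_k}=0,\qquad j=1,2,3,
\end{equation}
and its mirror is of type IIB. Conversely, \eqref{Omega} and \eqref{div} imply type IIA.
\end{lemma}

\begin{proof}
Put $\psi={\rm Re}\,\Omega$. Every vector $\xi$ satisfies $\iota_\xi\psi\w\psi=\pm2*\iota_\xi\omega$. Indeed ${\rm SU}(3)$ is transitive on unit vectors, and for $\xi$ dual to $f^1$ we have $\iota_\xi\omega=e^1$ and $\iota_\xi\psi\w\psi=(f^{23}-e^{23})\w\psi=-2f^{123}\w e^{23}$.

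Take $\xi=\partial/\partial\theta_j$. If $\psi$ is closed then so is $\iota_\xi\psi$, because $\xi$ preserves $\psi$. Hence $d*dr_j=0$, that is, $r_j$ is harmonic on $X$. The volume form of $X$ is $\pm d\theta_{123}\w dr_{123}$, so this is \eqref{div}.

Now write $\widehat{dr}_1=dr_2\w dr_3$ and cyclically, and likewise for $\cc\theta$. The cofactor formula applied to \eqref{mirror} and to \eqref{Omega} gives respectively
\begin{align*}
\cc\omega^2&=-2\det g\sum g^{jk}\,\widehat{d\cc\theta}_j\w\widehat{dr}_k,\\
\psi&=c\,d\theta_{123}-c\det g\sum g^{jk}\,d\theta_j\w\widehat{dr}_k .
\end{align*}
Each of these forms is closed exactly when \eqref{div} holds, and $\cc\Omega$ is closed because $\det g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $X=\Gamma\backslash H$ and $V\cong\R^3$ be as in Definition \ref{inv}, and put $G=H/V$. The fibres are compact, so $\Gamma\cap V$ is a lattice of $V$, the image $\Gamma_B$ of $\Gamma$ is a lattice of $G$, and $B=\Gamma_B\backslash G$. Let $\rho$ be the representation of $G$ on $V^*$ dual to conjugation. Groups with lattices are unimodular, so $\det\rho=\det\Ad_G/\det\Ad_H=1$.

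Since $H$ is simply connected, the action of $V$ by left translations has a moment map $r:H\to V^*$ with $r(1)=0$. The action is free with Lagrangian orbits, so $r$ descends to a local diffeomorphism $G\to V^*$. Left translations preserve $\omega$ and act on $V$ by conjugation. They therefore transform $dr$ by $\rho$, that is,
\begin{equation}\label{equiv}
r(aa')=\rho(a)r(a')+r(a),\qquad a,a'\in G .
\end{equation}
The period lattice of every fibre is $\Gamma\cap V$. Thus $r$ provides the action coordinates, and in the trivialization $TG=G\times V^*$ given by $dr$ the bundle $\Lambda$ is the constant lattice $\Xi=(\Gamma\cap V)^*$.

By \eqref{equiv}, the differentials of the left translations of $G$ and the constant translations of the fibres generate the group of maps
$$(a',\cc\theta)\longmapsto(aa',\rho(a)\cc\theta+v),\qquad a\in G,\ v\in V^* .$$
This is the simply connected solvable group $\cc H=G\ltimes_\rho V^*$, acting simply transitively on $TG$. Hence $\cc X=(\Gamma_B\ltimes\Xi)\backslash\cc H$, and its fibres come from the normal subgroup $V^*$.

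The metric $g$ is left-invariant on $G$, and $\cc H$ transforms both $dr$ and $d\cc\theta$ by $\rho$. Since $\det\rho=1$, the function $\det g$ is constant and the forms \eqref{mirror} are left-invariant. They are of type IIB by Lemma \ref{harm}.
\end{proof}

\section{Affine structures on the base}\label{aff}

Identify $V^*$ with the Lie algebra $\g$ of $G$ through $dr$ at the identity, and define a product on $\g$ by $xy=L_xy=R_yx=d\rho(x)y$. By \eqref{equiv}, $xy=\nabla_xy$ on left-invariant fields, where $\nabla$ is the flat torsion-free connection of the coordinates $r$. So $\g$ is a \emph{left-symmetric algebra}:
$$[x,y]=xy-yx,\qquad L_{[x,y]}=[L_x,L_y].$$
Both $L_x$ and $\ad_x$ are traceless, hence so is $R_x=L_x-\ad_x$. If $u_1,u_2,u_3$ is an orthonormal left-invariant frame, then $g^{jk}=\sum_iu_i(r_j)u_i(r_k)$. The left side of \eqref{div} is therefore the $j$-th component of $\sum_i(u_iu_i+(\tr R_{u_i})u_i)$. We conclude that
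\begin{equation}\label{adm}
\tr L_x=\tr R_x=0\quad\text{for all }x,\qquad \sum_iu_iu_i=0 .
\end{equation}

Let $A_{\rm rot}$ be the algebra whose only non-zero products are $e_3e_1=e_2$ and $e_3e_2=-e_1$. Over $\C$ it is isomorphic to $A(0,0,1)$.

\begin{prop}\label{class}
A 3-dimensional Euclidean left-symmetric algebra which satisfies \eqref{adm} and has solvable Lie algebra is isomorphic, as an algebra, to $A(s,t,0)$ with $s,t\in\R$, to $A(s,s,1)$ with $s\in\{0,1\}$, or to $A_{\rm rot}$.
\end{prop}

\begin{proof}
Left-symmetry can be rewritten as
\begin{equation}\label{LR}
L_xR_y-R_y\ad_x=R_{xy}.
\end{equation}
Multiplying by $R_y^k$ and taking traces gives $\tr(R_y^{k+1}R_x)=\tr(R_y^kR_{xy})$. By induction all these traces vanish, so every $R_y$ is nilpotent.

The simply connected group $G$ acts affinely on $\g$, the element $x$ generating the field $v\mapsto x+xv$. Since $\id+R_v$ is invertible, all orbits are open and the action is transitive. Given $x$, the Fitting decomposition of $L_x$ provides $v$ with $L_x^3(x+xv)=0$. Conjugating $x$ by an element of $G$ that moves $v$ to $0$, we obtain $L_x^3x=0$. Consider then the operator $T(P)=L_xP-P\ad_x$ on ${\rm End}(\g)$. We have $T(\id)=R_x$, so $T^4(\id)=R_{L_x^3x}=0$ by \eqref{LR}, and the semisimple part of $T$ kills $\id$. Thus, \emph{after conjugating $x$, the operators $L_x$ and $\ad_x$ have the same semisimple part}.

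Suppose that some $\ad_x$ is not nilpotent. Its eigenvalues are $0,\nu,-\nu$ with $\nu\neq0$ real or imaginary, so after conjugation $L_x=\ad_x$. Then $R_x=0$, and $L_x$ is a derivation of the product by \eqref{LR}. Put $e_3=x$ and let $e_\pm$ be eigenvectors for $\pm\nu$. Comparing eigenvalues gives
$$e_\pm e_\pm=0,\qquad e_+e_-=se_3,\qquad e_-e_+=te_3 .$$
Here $s=t$, since otherwise $[\g,\g]=\g$. If $\nu$ is real, rescaling gives $A(0,0,1)$ or $A(1,1,1)$. If $\nu$ is imaginary, take $e_-=\bar e_+$. The square of a real vector $we_++\bar we_-+w'e_3$ has $e_3$-component $2s|w|^2$, so \eqref{adm} forces $s=0$ and we get $A_{\rm rot}$.

Otherwise all $\ad_x$, and hence all $L_x$, are nilpotent. By Engel's theorem some plane $I$ contains all products. On $I$ the operators $L_x$, $R_x$ and $L_x-R_x$ are nilpotent for every $x$. Two nilpotent $2\times2$ matrices with nilpotent difference are linearly dependent, so all the $L_x|_I$ and $R_x|_I$ are multiples of one nilpotent matrix. Hence there is a line $J\subset I$ with $\g I+I\g\subset J$ and $\g J=J\g=0$. Choose an orthonormal basis with $e_3\in J$ and $e_2\in I$. By \eqref{adm}, $e_1e_1=-e_2e_2\in J$. So all products lie in $J$, and $y\mapsto yy$ is a traceless quadratic form on $J^\perp$. After a rotation of $e_1,e_2$ we have $e_1e_1=e_2e_2=0$, and the algebra is $A(s,t,0)$.
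\end{proof}

\begin{prop}\label{exist}
Each algebra listed in Proposition \ref{class} comes from a supersymmetric mirror pair of compact solvmanifolds.
\end{prop}

\begin{proof}
The product \eqref{family} is left-symmetric when $\varepsilon(s-t)=0$, because $[L_{e_1},L_{e_2}]=0$, $[L_{e_3},L_{e_1}]=\varepsilon L_{e_1}$ and $[L_{e_3},L_{e_2}]=-\varepsilon L_{e_2}$. So is $A_{\rm rot}$, by complexification. In all cases $e_ie_i=0$, and \eqref{adm} holds if the $e_i$ are declared orthonormal.

Integrate $x\mapsto(L_x,x)$ to a pair $(\rho,r)$ satisfying \eqref{equiv}. The group $H=G\ltimes\g^*$ acts simply transitively on $T^*G$, by cotangent lifts and constant translations of $\theta$. It preserves the canonical form $\omega$ and the form \eqref{Omega} with $\mu=g$ and $c=(\det g)^{-1/2}$. This structure is of type IIA by Lemma \ref{harm}. It remains to find a lattice $\Gamma_B\subset G$ preserving a lattice $\Xi\subset\g$, for then we can take $\Gamma=\Gamma_B\ltimes\Xi^*$.

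For $A(s,t,0)$ we have $\rho(\exp x)=\id+L_x$. Let $\Gamma_B$ be generated by $\exp e_1$ and $\exp e_2$, together with $\exp e_3$ if $s=t$. Let $\Xi$ be spanned by $c_1e_1,c_2e_2,e_3$, where $c_1c_2\ne0$ and $tc_1,sc_2\in\Z$.

In the other cases $G=\R e_3\ltimes\R^2$. For $A(s,s,1)$ let $M=\{me_1+m'e_2: m\in\Z[\sqrt2]\}$, where $m'$ is the Galois conjugate of $m$. Take $\Gamma_B=\log(3+2\sqrt2)\,\Z\ltimes M$ and $\Xi=M\oplus\Z e_3$. The first factor acts on $M$ by units. An element $x\in M$ acts by $\id+L_x$, which preserves $\Xi$ because $mn'+m'n\in\Z$. For $A_{\rm rot}$, the lattice $2\pi\Z\times\Z^2$ lies in the kernel of $\rho$.
\end{proof}

\section{Proof of Theorem \ref{main}(2): Lie algebras and cohomology}

For a supersymmetric mirror pair, \eqref{Omega} shows that the orthogonal complement of the fibres is $\{d\theta=0\}$. It is left-invariant and integrable, so it is a subalgebra of $\h$. Therefore $H=G\ltimes\g^*=T^*G$ and $\cc H=G\ltimes\g=TG$ are determined by the algebra of section \ref{aff}. On both groups the left-invariant forms are the $G$-invariant semi-flat forms, so subsection \ref{FT} gives
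$$h^{3-p,q}_{TY}=h^{p,q}_{BC}.$$
By Propositions \ref{class} and \ref{exist}, it remains to find $\h$, $\cc\h$ and $h^{p,q}_{BC}$ for the listed algebras.

\subsection{The Lie algebras}
Let $f_j\in\g^*\subset\h$ be the basis dual to $e_j$, and let $v_j$ be the copy of $e_j$ in the abelian ideal of $\cc\h$. Then $[x,f]=-f\circ L_x$ and $[x,v]=L_xv$. We describe a Lie algebra by the differentials of a dual basis. For $A(s,t,0)$, the bases $(e_1,e_2,f_3,-e_3,f_2,f_1)$ and $(e_1,e_2,v_1,v_2,-e_3,-v_3)$ give
\begin{align*}
\h&=(0,0,0,(s-t)e^{12},se^{13},te^{23}),\\
\cc\h&=(0,0,0,0,(s-t)e^{12},se^{14}+te^{23}).
\end{align*}
For $A(s,s,1)$, the bases $(f_2,f_1,e_1,e_2,f_3,e_3)$ and $(-v_3,e_1,v_1,v_2,-e_2,e_3)$ give
\begin{align*}
\h&=(e^{16}+se^{35},-e^{26}+se^{45},e^{36},-e^{46},0,0),\\
\cc\h&=(se^{24}+se^{35},e^{26},e^{36},-e^{46},-e^{56},0).
\end{align*}
For $A_{\rm rot}$ both algebras are $\R\oplus(\R e_3\ltimes\C^2)$, with $e_3$ acting as $i$. Rescaling and reordering the bases yields the entries of table \ref{pairs}.

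\subsection{The Bott-Chern numbers}
The form $\Theta=\frac i2\rho^{-1}dz$, with values in $\g\otimes\C$, is left-invariant of type $(1,0)$. By \eqref{equiv}, $-(\Theta+\bar\Theta)=\rho^{-1}dr$ is the Maurer-Cartan form of $G$. Hence
$$d\Theta=L_{\Theta+\bar\Theta}\w\Theta,\qquad d\bar\Theta=L_{\Theta+\bar\Theta}\w\bar\Theta .$$
The double complex thus depends only on the complexified algebra, and $A_{\rm rot}$ has the same numbers as $A(0,0,1)$. For $A(s,t,\varepsilon)$ let $\alpha,\beta,\zeta$ be the components of $\Theta$. Omitting wedges, we get
$$d\alpha=\varepsilon(\zeta+\bar\zeta)\alpha,\qquad d\beta=-\varepsilon(\zeta+\bar\zeta)\beta,\qquad d\zeta=\delta\,\alpha\beta+\sigma,$$
where $\delta=s-t$ and $\sigma=s\,\bar\alpha\beta+t\,\bar\beta\alpha$. Give \emph{weight} $1$ to $\alpha,\bar\alpha$, weight $-1$ to $\beta,\bar\beta$ and weight $0$ to $\zeta,\bar\zeta$. Then $d$ preserves weights. Write each form as
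$$\phi=w_0+\zeta w_1+\bar\zeta w_2+\zeta\bar\zeta w_3,\qquad w_i\in\textstyle\bigwedge(\alpha,\beta,\bar\alpha,\bar\beta).$$
We always have $h^{p,q}_{BC}=h^{q,p}_{BC}$ and $h^{0,0}_{BC}=h^{3,0}_{BC}=h^{3,3}_{BC}=1$, the last by unimodularity. Seven numbers remain.

\smallskip
\emph{Reduction to $\varepsilon=0$.} If $\varepsilon=1$, then $s=t$ and $d\zeta=\sigma=-d\bar\zeta$. For $\phi$ of weight $k$ we find
$$d\phi=(\zeta+\bar\zeta)(kw_0+\sigma w_3)+(\sigma-k\zeta\bar\zeta)(w_1-w_2).$$
Let $\phi$ be closed, of pure bidegree and of weight $k\neq0$. Then $w_1=w_2$, and both vanish because their bidegrees differ. So $\phi=(\zeta\bar\zeta-\sigma/k)w_3=k^{-2}\partial\bar\partial w_3$. In weight zero, $d$ does not involve $\varepsilon$. Hence \emph{the cohomology of $A(s,s,1)$ is the weight zero part of that of $A(s,s,0)$}.

\smallskip
\emph{The case $\varepsilon=0$.} If $s=t=0$, then $d=0$ and $h^{p,q}_{BC}=\binom3p\binom3q$. There are three monomials of weight zero in each of the bidegrees $(1,1),(2,1),(2,2)$, and one in each of $(1,0),(2,0),(3,1),(3,2)$.

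Now let $(s,t)\neq(0,0)$. The form $\phi$ is closed if and only if
$$(d\zeta)w_1+(d\bar\zeta)w_2=0,\qquad (d\zeta)w_3=(d\bar\zeta)w_3=0 .$$
Moreover $\partial\bar\partial\phi=-(s^2+t^2+\delta^2)\,\alpha\beta\bar\alpha\bar\beta\,w_3$, so the image of $\partial\bar\partial$ is the line spanned by $\alpha\beta\bar\alpha\bar\beta$. Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. In each count below, \emph{the first summand is the contribution of weight zero}.
\begin{itemize}
\item $h^{1,0}_{BC}=0+2$. The closed forms are spanned by $\alpha,\beta$.
\item $h^{2,0}_{BC}=1+[st=0]$. The form $\alpha\beta$ is closed, $\zeta\alpha$ is closed exactly when $s=0$, and $\zeta\beta$ exactly when $t=0$.
\item $h^{3,1}_{BC}=[s=t]+2$. The forms $\alpha\beta\zeta\bar\alpha$ and $\alpha\beta\zeta\bar\beta$ are closed, and $\alpha\beta\zeta\bar\zeta$ is closed exactly when $\delta=0$.
\item $h^{3,2}_{BC}=1+2$. Every form is closed.
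\item $h^{1,1}_{BC}=2+2+[\delta^2=t^2]+[\delta^2=s^2]$. Here $w_3=0$ and $w_0$ is free. In weight $1$,
$$d(x\,\zeta\bar\alpha+y\,\bar\zeta\alpha)=(\delta x+ty)\,\alpha\beta\bar\alpha+(tx+\delta y)\,\alpha\bar\alpha\bar\beta .$$
Weight $-1$ is obtained by exchanging $\alpha$ with $\beta$ and $s$ with $t$.
\item $h^{2,1}_{BC}=2+4$. The equations $\sigma w_3=\bar\sigma w_3=0$ force $w_3=0$. The other seven coefficients obey one non-trivial equation, $\sigma w_1+\delta\,\bar\alpha\bar\beta w_2=0$, which involves only the three of weight zero.
\item $h^{2,2}_{BC}=[s^2=t^2]+6$. The term $w_0$ is $\partial\bar\partial$-exact, and the six coefficients of non-zero weight are free. The remaining two coefficients of $w_3$ obey $\sigma w_3=\bar\sigma w_3=0$, and $\sigma,\bar\sigma$ are proportional exactly when $s^2=t^2$.
\end{itemize}
By exchanging $e_1,e_2$ if necessary and rescaling $e_3$, we may take $(s,t)=(\lambda,1)$. The totals above are then the first five rows of table \ref{pairs}. The first summands at $s=t=1$ give the row of $A(1,1,1)$, and the case $s=t=0$ gives the other three rows. This completes the proof of Theorem \ref{main}. \qed

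\begin{rem}
In the completely solvable cases, that is, all but $A_{\rm rot}$, the same numbers are obtained from all semi-flat forms on the compact manifolds. Indeed the semi-flat $\bar\partial$-complex is the de Rham complex of $B$ with coefficients in $\bigwedge^p\rho^*$. For a triangular real representation of a completely solvable group, invariant forms compute this cohomology \cite{Ha}. The same holds for $\partial$ by conjugation. Finally, a map of bounded double complexes which is an isomorphism on row and column cohomology is one on Bott-Chern cohomology \cite{St}.
\end{rem}

\section{Invariance of the fibration}\label{hyp}

Here we justify the condition on the fibres in Definition \ref{inv}.

\begin{prop}
Let $H$ be completely solvable. If left-invariant forms $\omega,\Omega$ define an ${\rm SU}(3)$-structure on $\Gamma\backslash H$ which is semi-flat for some Lagrangian torus bundle, then the fibres come from a connected abelian normal subgroup of $H$.
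\end{prop}

\begin{proof}
The fields $\partial/\partial\theta_j$ lift to commuting Killing fields $\xi_j$ on $H$. Their span $\mathfrak v$ is preserved by $\Gamma$, and their time-one maps lie in $\Gamma$. A unimodular completely solvable group is normal in the isometry group of any left-invariant metric \cite[Theorem 4.3]{GW}. So for $x\in\h$ the operator $\ad_x$ has real spectrum on the algebra of Killing fields. An operator with real spectrum is determined by its exponential and is a polynomial in it.

The exponential map of $H$ is bijective, and $\log\Gamma$ generates $\h$ because no proper connected subgroup of $H$ is cocompact. It follows that $[\h,\mathfrak v]\subset\mathfrak v$. Write $\exp\xi_j=\exp x_j$ with $x_j\in\h$. On $\h+\mathfrak v$ the operator $\ad_{\xi_j}$ has square zero, so it equals $\ad_{x_j}$. Thus $\xi_j-x_j$ commutes with left translations. It is a left-invariant field whose time-one map is the identity, hence it is zero. Therefore $\mathfrak v$ is an abelian ideal of $\h$.
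\end{proof}

\begin{rem}
For general solvable groups the condition cannot be dropped. Take $H=T^*G$ for $A(2,-2,0)$, as in Proposition \ref{exist}. In the coordinates $r$ the group law of $G$ is $r+r'+rr'$, and $\Gamma_0=\Z^3\ltimes\Z^3$ is a lattice of $H$. The rotations $k_\vartheta$ about $e_3$ act on $H$ by automorphisms preserving $\omega$, $\Omega$ and the homomorphism $\theta_3:H\to\R$. So the solvable group
$$H'=\{h\,k_{2\pi\theta_3(h)}: h\in H\}\subset H\rtimes{\rm SO}(2)$$
acts simply transitively on $H$ and preserves $\omega$ and $\Omega$. It contains $\Gamma_0$ and
$$\gamma(r,\theta)=(-r_1,-r_2,r_3+\tfrac12,-\theta_1,-\theta_2,\theta_3+\tfrac12).$$
The element $\gamma$ normalizes $\Gamma_0$ because $s$ and $t$ are even, its square lies in $\Gamma_0$, and it acts freely on $\Z^3\backslash G$. Hence $X=\langle\Gamma_0,\gamma\rangle\backslash H'$ is a solvmanifold whose left-invariant forms $\omega,\Omega$ are semi-flat of type IIA.

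Its mirror is the quotient by $\gamma$ of the mirror of $\Gamma_0\backslash H$. By Nomizu's theorem, the first cohomology of the latter nilmanifold is spanned by $dr_1,dr_2,d\cc\theta_1,d\cc\theta_2$, on which $\gamma$ acts as $-1$. So $b_1(\cc X)=0$. A compact solvmanifold has a nowhere vanishing closed 1-form, hence $\cc X$ is not one.
\end{rem}

\section{The list of mirror pairs}

In table \ref{pairs} the column headed $(p,q)$ gives $h^{p,q}_{BC}=h^{3-p,q}_{TY}$. The columns are ordered as in \cite{BV}, where the last heading $h^{3,2}_{BC}$ should read $h^{2,2}_{BC}$. For $\lambda\ne0,1$ our parameter is the one used there. The values $\lambda=1$ and $\lambda=0$ give the twisted structure on $\R^3$ and the untwisted structure on the Heisenberg group, while $A(0,0,1)$ and $A(1,1,1)$ give the untwisted and twisted structures on $E(1,1)$.

\begin{table}[H]
\caption{Supersymmetric mirror pairs of solvable Lie algebras}\label{pairs}
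\renewcommand{\arraystretch}{1.6}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|c|c|c|c|c|c|c|}
\hline
Algebra of the base & $\h$ (type IIA) & $\cc\h$ (type IIB) & $(2,0)$ & $(3,1)$ & $(1,0)$ & $(2,1)$ & $(3,2)$ & $(1,1)$ & $(2,2)$\\
\hline
$A(1,1,0)$ & $(0,0,0,0,e^{12},e^{13})$ & $(0,0,0,0,0,e^{12}+e^{34})$ & 1&3&2&6&3&4&7\\
\hline
$A(0,1,0)$ & $(0,0,0,0,e^{12},e^{13})$ & $(0,0,0,0,e^{12},e^{13})$ & 2&2&2&6&3&5&6\\
\hline
$A(-1,1,0)$ & $(0,0,0,e^{12},e^{13},e^{23})$ & $(0,0,0,0,e^{12},e^{14}+e^{23})$ & 1&2&2&6&3&4&7\\
\hline
$A(\lambda,1,0)$, $\lambda=\frac12,2$ & $(0,0,0,e^{12},e^{13},e^{23})$ & $(0,0,0,0,e^{12},e^{14}+e^{23})$ & 1&2&2&6&3&5&6\\
\hline
$A(\lambda,1,0)$, $\lambda\neq0,\pm1,\frac12,2$ & $(0,0,0,e^{12},e^{13},e^{23})$ & $(0,0,0,0,e^{12},e^{14}+e^{23})$ & 1&2&2&6&3&4&6\\
\hline
$A(0,0,1)$ & $(e^{15},-e^{25},-e^{35},e^{45},0,0)$ & $(e^{15},-e^{25},-e^{35},e^{45},0,0)$ & 1&1&1&3&1&3&3\\
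\hline
$A(1,1,1)$ & $(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0)$ & $(e^{24}+e^{35},e^{26},e^{36},-e^{46},-e^{56},0)$ & 1&1&0&2&1&2&1\\
\hline\hline
$A(0,0,0)$ & $(0,0,0,0,0,0)$ & $(0,0,0,0,0,0)$ & 3&3&3&9&3&9&9\\
\hline
$A_{\rm rot}$ & $(e^{25},-e^{15},e^{45},-e^{35},0,0)$ & $(e^{25},-e^{15},e^{45},-e^{35},0,0)$ & 1&1&1&3&1&3&3\\
\hline
\end{tabular}}
\end{table}

\end{document}
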